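\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Surviving edges under superlinear reinforcement]{On the surviving edges of a superlinear reinforcement scheme on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the `WARM' scheme, in which each vertex of a graph, at the rings of a Poisson clock, reinforces one of its edges, chosen with probability proportional to the $\gamma$th power of its count. When $\gamma\le 1$, every edge is reinforced infinitely often. When $\gamma$ is very large, the edges with this property are known to form finite clusters.

We prove that the clusters are a.s. finite for every $\gamma>1$, on $\Z^d$ and on any graph of polynomial growth, when the clock rates are bounded above and below. We also obtain an a.s. law of large numbers for all the counts, and show that the clusters have length $O((\gamma-1)^{-1/2})$ as $\gamma\downarrow1$. This order is attained on the triangular lattice.
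\end{abstract}

\maketitle

\section{Model and Results}

Superlinear reinforcement tends to concentrate a growing system on a small part of the available sites. In a P\'olya urn with weights $k^\gamma$, $\gamma>1$, one color is eventually drawn every time \cite{Davis}. In the corresponding preferential attachment tree, one vertex collects almost all the edges \cite{OS}, \cite{SV}. Less is understood when infinitely many urns overlap and compete locally. A basic example is the WARM scheme, introduced in \cite{HHKR} as a toy model for the formation of neural connections, and studied on infinite graphs in \cite{CH}, \cite{HHK1}, \cite{HHK2}, \cite{HHK3}.

The model is as follows. Let $G=(V,E)$ be a connected simple graph with at least one edge. Each edge $e$ carries a count $N_e(t)$, with $N_e(0)=1$. The vertices fire according to independent Poisson processes with rates $\lambda_v$. When $v$ fires at time $t$, it adds $1$ to the count of one incident edge, choosing $e$ with probability
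$$\frac{N_e(t-)^\gamma}{S_v(t-)},\qquad\text{where}\quad S_v(t)=\sum_{f\ni v}N_f(t)^\gamma .$$
Let $B(v,r)$ be the set of vertices within distance $r$ of $v$. We assume, for some $C_0$ and some integer $d\geq1$, that
\begin{equation}\label{hyp}
|B(v,r)|\le C_0r^d\quad\text{and}\quad 0<\lambda_-\le\lambda_v\le\lambda_+<\infty\qquad\text{for all }v\in V,\ r\ge1 .
\end{equation}
In particular, the maximal degree $\Delta$ is finite. The main example is $\Z^d$ with unit rates.

If $\nu_v(t)$ is the number of firings of $v$ up to time $t$, then in every realization
\begin{equation}\label{cons}
\sum_{e\ni v}N_e(t)\ge\nu_v(t)\qquad\text{and}\qquad N_{uv}(t)\le1+\nu_u(t)+\nu_v(t).
\end{equation}
An edge \emph{survives} if its count diverges. The set of surviving edges is denoted $E_\infty$, and its connected components are called \emph{clusters}. What is known about them depends on the size of $\gamma$.

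\medskip
{\it Sublinear and linear cases.} When $0\le\gamma\le1$, by \eqref{cons} each edge is eventually reinforced at rate at least $c/t$. Hence $E_\infty=E$ a.s. See \cite{CH} for the behavior of $N_e(t)/t$ under weak reinforcement.

\medskip
{\it Very strong reinforcement.} Hirsch, Holmes and Kleptsyn \cite{HHK1} showed, for bounded degrees and bounded rates, that all clusters are finite once $\gamma$ exceeds a large threshold depending on $\Delta$. They prove that even the edges which are reinforced at least once do not percolate. This route is not suited to $\gamma$ near $1$, where any given edge is used with probability close to $1$.

\medskip
{\it General superlinear case.} For $\gamma>1$, the scheme on a finite graph can be analyzed through the equilibria of a gradient-like flow \cite{HHKR}, \cite{HK}. Infinite graphs are considered in \cite{HHK3}. Here infinite clusters can occur: for each $\gamma>1$, there is a regular tree, with rates bounded above, on which they exist a.s. \cite{HHK2}.

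\medskip
These works leave the question of whether the surviving edges can percolate on a lattice for some $\gamma>1$. To our knowledge it has been open even for $\Z^2$ with unit rates. The aim of this note is to show that they cannot, so that the transition occurs exactly at $\gamma=1$.

Our argument shares some features with the method of Sethuraman and Venkataramani \cite{SV} for superlinear preferential attachment. They avoid branching process embeddings and work with martingale decompositions of the counts. Conservation laws control the total weight, a count with summable compensator freezes, and the maximum degree is read in a scale, there $\sum j^{-1}$, in which its drift simplifies. We decompose the count of every edge, in the scale $\sum j^{-\gamma}$. The drift of an edge then splits into one term for each endpoint, so alternating sums along paths telescope. Such alternating sums, around cycles, go back to Sellke \cite{Sellke} and Limic \cite{Limic} in the study of edge-reinforced walks.

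Two further steps are needed on an infinite graph. First, a perturbation travels at bounded speed in the time scale $\log t$. We can therefore resample the middle of a long path without affecting its ends, and this shows that a given long path is unlikely to survive. Second, there are too many paths for a union bound. We show that cycles disappear in finitely many rounds, after which few paths remain.

\subsection{Results}

Throughout, $\gamma>1$ and \eqref{hyp} holds. Paths are always self-avoiding.

\begin{theorem}\label{thm1}
Almost surely, every cluster is finite.
\end{theorem}

The next result describes the limit picture.

\begin{theorem}\label{thm2}
The following hold a.s.

\noindent(1) For every edge, $x_e=\lim_{t\uparrow\infty}N_e(t)/t$ exists. It is positive exactly when $e\in E_\infty$, and
$$x_e=\sum_{v\in e}\lambda_v\frac{x_e^\gamma}{\sum_{f\ni v}x_f^\gamma}.$$
(2) Each cluster is a tree, or contains exactly one cycle, whose length is odd.

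\noindent(3) The number of vertices on any path in $E_\infty$ is at most
$$\pi\Big(\frac{2\Delta\lambda_+}{\lambda_-}\Big)^{\gamma}\sqrt{\frac{\gamma}{2(\gamma-1)}}.$$
\end{theorem}

The passage from finite clusters to equilibria follows the theory in \cite{HHKR}, \cite{HK} and \cite{HHK3}, and is not claimed as a new idea. It is Theorem \ref{thm1} which makes this theory available for all $\gamma>1$. We give full proofs, which do not require the equilibria to be isolated.

The bound in (3) is crude for large $\gamma$, but has the right order near the transition.

\begin{cor}\label{cor3}
On the triangular lattice with unit rates, for every odd $L$ with $3\le L<\sqrt{\gamma/(\gamma-1)}$, a.s. some cluster is a cycle of length $L$. Hence, the longest path in $E_\infty$ has length of order $(\gamma-1)^{-1/2}$ as $\gamma\downarrow1$.
\end{cor}

We remark that, by \cite{HHK2}, hypothesis \eqref{hyp} cannot simply be dropped. We do not decide whether Theorem \ref{thm1} holds on all graphs of bounded degree with constant rates.

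\section{Proofs}

Section \ref{sec:mart} sets up the martingales, and Section \ref{sec:est} gives two general estimates. Theorem \ref{thm1} is proved in Section \ref{sec:paths}, and Theorem \ref{thm2} in Section \ref{sec:fin}. Until Section \ref{sec:fin}, the constants $c,C>0$, and the meaning of `$t$ large', depend only on $\gamma$ and the constants in \eqref{hyp}, unless stated otherwise.

\subsection{Martingale decompositions}\label{sec:mart}

Let $\{\Pi_v\}$ be independent Poisson processes on $(0,\infty)\times(0,1)$ with intensities $\lambda_v\,ds\,du$, and fix an order of the edges at each vertex. At a point $(s,u)$ of $\Pi_v$, divide $(0,1)$ into consecutive intervals of lengths $N_e(s-)^\gamma/S_v(s-)$, $e\ni v$, and reinforce the edge whose interval contains $u$. The vertices which fire during a short time interval form a subcritical site percolation, so this defines the process as a measurable function of $\{\Pi_v\}$. Let $\F_t$ be generated by the points up to time $t$.

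Call $v$ \emph{regular} at time $s$ if $\lambda_-s/2\le\nu_v(s)\le2\lambda_+s$. By exponential bounds for the Poisson process,
\begin{equation}\label{reg}
P(v\text{ is irregular at some time }s\ge t)\le Ce^{-ct}.
\end{equation}
By \eqref{cons}, if $v$ is regular at time $s\ge1$, then $S_v(s)\ge cs^\gamma$. If its neighbors are also regular, then
\begin{equation}\label{Sbound}
cs^\gamma\le S_v(s)\le Cs^\gamma\qquad\text{and}\qquad N_e(s)\le Cs\quad\text{for }e\ni v .
\end{equation}

Define
$$\psi(n)=\sum_{j\ge n}j^{-\gamma}\le Cn^{1-\gamma}\qquad\text{and}\qquad T_v(t)=\int_0^t\frac{\lambda_v}{S_v(s)}\,ds .$$
The edge $e=uv$ is reinforced at rate $N_e^\gamma(\lambda_u/S_u+\lambda_v/S_v)\le2\lambda_+$, and each reinforcement lowers $\psi(N_e)$ by $N_e^{-\gamma}$. Hence
$$M_e(t)=\psi(N_e(t))+T_u(t)+T_v(t)$$
is a martingale, with predictable quadratic variation given by
\begin{equation}\label{qv}
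\frac{d}{dt}\langle M_e\rangle(t)=N_e(t)^{-\gamma}\Big(\frac{\lambda_u}{S_u(t)}+\frac{\lambda_v}{S_v(t)}\Big).
\end{equation}
Distinct edges never jump together, so these martingales are orthogonal.

For a path $\omega=(v_0,\dots,v_m)$ with edges $e_i=v_{i-1}v_i$, the interior terms cancel in the martingale
\begin{equation}\label{Y}
Y_\omega:=\sum_{i=1}^m(-1)^{i-1}M_{e_i}=\sum_{i=1}^m(-1)^{i-1}\psi(N_{e_i})+T_{v_0}+(-1)^{m-1}T_{v_m}.
\end{equation}

We first show, with an error bound, that a count which falls behind freezes (cf. \cite{HHK3} for dichotomies of this kind).

\begin{proposition}\label{freeze}
There is an $\eps>0$ such that, for all $e\in E$ and $t\ge1$,
$$P\big(e\in E_\infty,\ N_e(s)<\eps s\text{ for some }s\ge t\big)\le Ct^{1-\gamma}.$$
\end{proposition}

\begin{proof}
Let $\sigma=\inf\{s\ge t:N_e(s)<\eps s\}$. On $\{\sigma<\infty\}$, put $k=N_e(\sigma)\le\eps\sigma$. While $N_e<2k$ and both endpoints of $e$ are regular, $e$ is reinforced at rate at most $Ck^\gamma s^{-\gamma}$. Given $\F_\sigma$, the number of such reinforcements after $\sigma$ is thus dominated by a Poisson variable with mean $\mu=Ck^\gamma\sigma^{1-\gamma}$. It reaches $k$ with probability at most
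$$\mu^k/k!\le\big(C_1(k/\sigma)^{\gamma-1}\big)^k .$$
Choose $\eps$ with $C_1\eps^{\gamma-1}\le1/2$. The bound is then at most $C_1(k/\sigma)^{\gamma-1}2^{1-k}\le Ct^{1-\gamma}$. Irregular endpoints are accounted for by \eqref{reg}.
\end{proof}

Fix this $\eps$, and call $e$ \emph{heavy} at time $s$ if $N_e(s)\ge\eps s$. Also, set
$$K=\frac{2\gamma}{\gamma-1}>2\qquad\text{and}\qquad R(t)=\lceil(\log t)^2\rceil .$$
The choice of $K$ ensures that
\begin{equation}\label{small}
\psi(N_e(t^K))\le Ct^{-2\gamma}\qquad\text{if $e$ is heavy at time }t^K .
\end{equation}

\subsection{Small ball probabilities and speed of propagation}\label{sec:est}

A martingale with variance rate of order $s^{-2\gamma}$ fluctuates by $t^{1/2-\gamma}$ after time $t$. The next bound says that it is unlikely to end much closer than this to $0$. See \cite{AZ} for related estimates on martingales with controlled variance.

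\begin{proposition}\label{ball}
For each $A\ge1$, there are $\theta>0$ and $t_0$ such that the following holds for $t\ge t_0$. Let $\{D(s)\}_{s\ge t}$ be a martingale whose increments are compensated integrals of bounded predictable integrands against finitely many Poisson processes of finite rate. Let $\sigma\ge t$ be a stopping time. Suppose, for $t<s\le\sigma$, that the integrands are at most $As^{-\gamma}$ in absolute value, and that
$$A^{-1}s^{-2\gamma}\le\frac{d}{ds}\langle D\rangle(s)\le As^{-2\gamma}.$$
Then
$$P\big(\sigma>t^K,\ |D(t^K)|\le t^{1-2\gamma}\,\big|\,\F_t\big)\le t^{-\theta}.$$
\end{proposition}

\begin{proof}
{\it Step 1.} Let $a=1/(16A^2)$, and define
$$X(s)=\frac{s^{\gamma-1/2}D(s)}{\sqrt{8A}},\qquad q(s)=s^{2\gamma}\frac{d}{ds}\langle D\rangle(s),\qquad g(x)=\frac1{1+x^2}.$$
Up to time $\sigma$, we have $q\in[A^{-1},A]$, and the jumps of $X$ are $O(s^{-1/2})$. Also, $|g'''(x')|\le Cg(x)$ when $|x'-x|\le1$. By Taylor's formula, the drift of $g(X(s))$ up to time $\sigma$ is
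$$\frac1s\Big[\big(\gamma-\tfrac12\big)Xg'(X)+\frac{q}{16A}g''(X)+O(s^{-1/2})g(X)\Big],$$
where the $O(\cdot)$ term may depend on $A$. Since $g'=-2xg^2$ and $g''\le(8x^2-2)g^2$, the first two terms in the bracket sum to at most
$$-\Big(\frac{X^2}2+\frac1{8A^2}\Big)g(X)^2\le-2a\,g(X).$$
Hence, for large $t$, the process $s^ag(X(s))$, stopped at $\sigma$, is a supermartingale. It follows that
\begin{equation}\label{gbound}
E\big[g(X(t^2))1(\sigma>t^2)\,\big|\,\F_t\big]\le t^{-a}.
\end{equation}

{\it Step 2.} Let $z=t^{a/4}t^{1-2\gamma}$. The increment $D(t^K\wedge\sigma)-D(t^2\wedge\sigma)$ has conditional second moment at most $At^{2-4\gamma}$. It therefore exceeds $z$ in absolute value with probability at most $At^{-a/2}$. When it does not, the event in the statement implies $\sigma>t^2$ and $|D(t^2)|\le2z$, so that $g(X(t^2))\ge t^{-a/2}/2$. By \eqref{gbound}, this has probability at most $2t^{-a/2}$. We may take $\theta=a/4$.
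\end{proof}

We now bound the speed at which a change in the noise is felt.

\begin{proposition}\label{speed}
Let $t$ be large, $R=R(t)$ and $a\in V$. Let $N$ and $N'$ be two copies of the scheme in a common filtration. Suppose they use the same Poisson points everywhere up to time $t$, and the same points in $B(a,R)$ at all times. Let $\rho$ be the first time $s\geq t$ at which some vertex of $B(a,R)$ is irregular. Then
$$P\big(\rho>t^K,\ T_a(t^K)\ne T'_a(t^K)\,\big|\,\F_t\big)\le t^{-1}.$$
\end{proposition}

\begin{proof}
Let $I_e(s)$ count the times up to $s$ at which $e$ is reinforced in exactly one copy. Then $I_e(t)=0$ and $|N_e-N'_e|\le I_e$.

For $v\in B(a,R-1)$ and $t\le s<\rho$, the bounds \eqref{Sbound} hold in both copies. So the selection probabilities at $v$, and hence the endpoints of the intervals which encode them, differ between the copies by at most $Cs^{-1}\sum_{f\ni v}I_f(s)$. A firing of $v$ thus selects different edges with probability at most $Cs^{-1}\sum_{f\ni v}I_f(s-)$.

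Let $m_k(s)$ be the maximum of $E[I_e(s\wedge\rho)|\F_t]$ over the edges with both ends in $B(a,k)$. We obtain
$$m_k(s)\le C\int_t^sm_{k+1}(u)\frac{du}u\qquad\text{for }1\le k\le R-1 .$$
Also, $m_R(s)\le2\lambda_+t^K$ for $s\le t^K$. Iterating gives
$$m_1(t^K)\le2\lambda_+t^K\frac{(CK\log t)^{R-1}}{(R-1)!}\le\frac1{\Delta t}$$
for large $t$. Finally, if $I_e(t^K)=0$ for all $e\ni a$, then $S_a=S'_a$ on $[0,t^K]$, and so $T_a(t^K)=T'_a(t^K)$.
\end{proof}

\subsection{Cycles and long paths}\label{sec:paths}

For a finite set of edges $\Gamma$, let $\sigma(\Gamma,t)$ be the infimum of the times $s\ge t$ at which either some edge of $\Gamma$ is not heavy, or some vertex within distance $R(t)$ of $\Gamma$ is irregular.

\begin{proposition}\label{break}
There is a $\beta>0$ such that, for large $t$,
$$P\big(\sigma(\Gamma,t)>t^K\,\big|\,\F_t\big)\le t^{-\beta}$$
whenever $|\Gamma|\le t$ and one of the following holds.
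\begin{itemize}
\item[(a)] $\Gamma$ is the union of two distinct paths from $a$ to $b$ whose lengths have the same parity.
\item[(b)] $\Gamma$ is a path of length $m\ge4C_0R(t)^d$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1.} In case (a), call the paths $\omega$ and $\tilde\omega$. The endpoint terms in \eqref{Y} cancel, so
$$Y_\omega-Y_{\tilde\omega}=\sum_{e\in\Gamma}y_eM_e=\sum_{e\in\Gamma}y_e\psi(N_e)$$
for some integers $y_e$. These are not all zero, since distinct paths from $a$ have distinct edge sets. Let $D$ be this martingale divided by $(\sum y_e^2)^{1/2}$.

By \eqref{Sbound}, \eqref{qv} and orthogonality, $D$ and $\sigma=\sigma(\Gamma,t)$ satisfy the hypotheses of Proposition \ref{ball}, with a constant $A$ not depending on $\Gamma$ or $t$. On $\{\sigma>t^K\}$, by \eqref{small} and the Cauchy--Schwarz inequality,
$$|D(t^K)|\le C|\Gamma|^{1/2}t^{-2\gamma}\le t^{1-2\gamma}.$$
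This proves (a).

{\it Step 2.} In case (b), call the path $\omega$ and its endpoints $a,b$. Let $U=B(a,R(t))\cup B(b,R(t))$. Since $|U|\le m/2$, at least $m/2$ vertices of $\omega$ lie outside $U$.

Build a second copy $N'$ by replacing, at each vertex outside $U$, the Poisson points after time $t$ with independent ones. Let $\sigma'$ be the analog of $\sigma=\sigma(\Gamma,t)$ for $N'$. Given $\F_t$ and $\{\Pi_v\}_{v\in U}$, the two copies are independent and identically distributed. So, by Jensen's inequality,
\begin{equation}\label{square}
P(\sigma>t^K|\F_t)^2\le P(\sigma\wedge\sigma'>t^K|\F_t).
\end{equation}

{\it Step 3.} The process $D=(Y_\omega-Y'_\omega)/\sqrt m$ is a martingale in the joint filtration. We check the hypotheses of Proposition \ref{ball} up to time $\sigma\wedge\sigma'$.

A firing changes at most one count in each copy, so the jumps of $D$ are at most $2(\eps s)^{-\gamma}$. By \eqref{Sbound} and \eqref{qv},
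$$\frac{d}{ds}\langle D\rangle\le\frac2m\frac{d}{ds}\big(\langle Y_\omega\rangle+\langle Y'_\omega\rangle\big)\le Cs^{-2\gamma}.$$
For the lower bound, consider a vertex $v\notin U$ of $\omega$. A point of $\Pi_v$ after time $t$ acts only on the first copy. It selects an edge of $\omega$ with probability at least $c$, and then $D$ jumps by at least $cs^{-\gamma}/\sqrt m$ in absolute value. Summing over these vertices gives $\frac{d}{ds}\langle D\rangle\ge cs^{-2\gamma}$. Again, $A$ does not depend on $\Gamma$ or $t$.

{\it Step 4.} Suppose $\sigma\wedge\sigma'>t^K$. By Proposition \ref{speed}, outside an event of conditional probability at most $2/t$, we have $T_a(t^K)=T'_a(t^K)$ and $T_b(t^K)=T'_b(t^K)$. Then, by \eqref{Y} and \eqref{small},
$$|D(t^K)|\le C\sqrt m\,t^{-2\gamma}\le t^{1-2\gamma}.$$
By Proposition \ref{ball}, the right side of \eqref{square} is at most $t^{-\theta}+2t^{-1}$. This proves (b).
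\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
Fix $o\in V$. We show that the cluster at $o$ is a.s. finite.

{\it Step 1.} For large $t$, define
$$\ell=\lceil(\log t)^{2d+1}\rceil,\qquad k=\lceil(\log t)^{1/2}\rceil,\qquad J=4d+3,\qquad t_j=t^{K^j}.$$
Then $k^J\ge\ell\ge4C_0R(t_J)^d$. Also, $n=|B(o,2\ell)|$ is bounded by a power of $\log t$.

Let $H_j$ be the set of edges $e$, with both ends in $B(o,\ell)$, such that
$$\inf\{s\ge t:e\text{ is not heavy at time }s\}>t_j .$$
The sets $H_j$ decrease, and $H_j$ is $\F_{t_j}$-measurable.

Let $\mathcal A$ be the event that, at all times $s\ge t$, every vertex of $B(o,2\ell)$ is regular and every surviving edge in $B(o,\ell)$ is heavy. By \eqref{reg} and Proposition \ref{freeze}, $P(\mathcal A^c)\le Cnt^{1-\gamma}$, which vanishes as $t\uparrow\infty$. On $\mathcal A$, the surviving edges in $B(o,\ell)$ belong to every $H_j$. Moreover, on $\mathcal A$, for $0\le j\le J$,
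\begin{equation}\label{incl}
\Gamma\subset H_{j+1}\quad\text{implies}\quad\sigma(\Gamma,t_j)>t_j^K .
\end{equation}

{\it Step 2.} Call an edge set \emph{$g$-thin} if any two distinct vertices are joined in it by at most one path of each parity with length at most $g$. The set $H_0$ is $1$-thin.

If $H_j$ is $g$-thin, then it contains at most $2n^2$ oriented paths of length at most $g$, trivial paths included. Cutting a longer path into $k$ pieces, we see that $H_j$ contains at most $(2n^2)^k$ oriented paths of length at most $kg$.

Now let $j<J$, and suppose that $H_j$ is $k^j$-thin while $H_{j+1}$ is not $k^{j+1}$-thin. Then $H_{j+1}$ contains two paths as in Proposition \ref{break}(a), each of length at most $k^{j+1}$. They form one of at most $(2n^2)^{2k}$ pairs of such paths in $H_j$, and this list is $\F_{t_j}$-measurable. By \eqref{incl} and Proposition \ref{break}(a), applied at time $t_j$,
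$$P\big(\mathcal A,\ H_j\text{ is $k^j$-thin},\ H_{j+1}\text{ is not $k^{j+1}$-thin}\big)\le(2n^2)^{2k}t^{-\beta}.$$
The right side vanishes as $t\uparrow\infty$, since $k\log n=o(\log t)$. As $J$ is fixed, $H_J$ is $\ell$-thin with probability tending to $1$.

{\it Step 3.} If $H_J$ is $\ell$-thin, it contains at most $2n$ paths of length $\ell$ starting at $o$. By \eqref{incl} and Proposition \ref{break}(b), applied at time $t_J$,
$$P\big(\mathcal A,\ H_J\text{ is $\ell$-thin},\ H_{J+1}\text{ contains such a path}\big)\le2nt^{-\beta}.$$
An infinite cluster at $o$ contains a path of length $\ell$ starting at $o$, and on $\mathcal A$ this path lies in $H_{J+1}$. Letting $t\uparrow\infty$, we conclude that the cluster at $o$ is infinite with probability $0$. \qed

\subsection{Limits on a finite cluster}\label{sec:fin}

Let $H$ be a finite connected subgraph of $G$. Consider the scheme run on $H$ alone, from arbitrary positive integer counts. Constants may now depend on $H$ and on the sets named below. For $x\in(0,\infty)^{E(H)}$, put
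$$s_v(x)=\sum_{e\ni v}x_e^\gamma,\qquad F_e(x)=\sum_{v\in e}\lambda_v\frac{x_e^\gamma}{s_v(x)}-x_e,$$
$$\Phi(x)=\frac1\gamma\sum_v\lambda_v\log s_v(x)-\sum_ex_e .$$
Then $\Phi$ is real analytic and $F_e=x_e\partial_e\Phi$. This is the Lyapunov structure used in \cite{HHKR}.

Let $\Lambda=\sum_{v\in V(H)}\lambda_v$. Let $x_n$ be $\Lambda/n$ times the vector of counts at the moment when their total equals $n$. Then
\begin{equation}\label{sa}
x_n-x_{n-1}=\frac1n\big(F(x_{n-1})+\xi_n\big),
\end{equation}
where $\xi_n$ is $\Lambda$ times the indicator vector of the selected edge, minus its conditional mean. The $\xi_n$ are bounded martingale differences.

We use the gradient inequality of {\L}ojasiewicz \cite{Loj}: if $\Phi$ is real analytic near $z$, then there are $\kappa\in[1/2,1)$ and $C$ such that $|\Phi-\Phi(z)|^\kappa\le C|\nabla\Phi|$ in a neighborhood of $z$. Its use in stochastic approximation is known (cf. \cite{Tadic}).

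\begin{proposition}\label{conv}
Almost surely on $\{\liminf_n\min_ex_n(e)>0\}$, the sequence $x_n$ converges to a zero of $F$ in $(0,\infty)^{E(H)}$.
\end{proposition}

\begin{proof}
{\it Step 1.} On this event, $x_n$ remains in a random compact set $\mathcal K\subset(0,\infty)^{E(H)}$. Since $-x_e\le F_e\le2\lambda_+$, the flow $\varphi$ of $F$, started in $\mathcal K$, stays for a unit of time in a compact box on which $F$ is smooth.

Let $z_j=x_{2^j}$, $f_j=|F(z_j)|$ and $q=2^{-1/3}$. By Doob's inequality and the Borel--Cantelli lemma, a.s. for large $j$, all partial sums of $\xi_i/i$ over $2^j<i\le2^{j+1}$ have norm at most $q^j$. Gronwall's inequality then gives
$$|x_n-\varphi_{\log(n/2^j)}(z_j)|\le Cq^j\qquad\text{for }2^j\le n\le2^{j+1}.$$
Along the flow, $\frac d{ds}\Phi=\sum_eF_e^2/x_e$. Also $\frac d{ds}F=DF\cdot F$, so $|F|$ changes by at most a constant factor in a unit of time. Hence, for large $j$ and $2^j\le n\le2^{j+1}$,
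\begin{equation}\label{block}
\Phi(z_{j+1})-\Phi(z_j)\ge cf_j^2-Cq^j\qquad\text{and}\qquad|x_n-z_j|\le C(f_j+q^j).
\end{equation}

{\it Step 2.} As $\Phi$ is bounded on $\mathcal K$, it follows that $\Phi(z_j)$ converges to some $\Phi^*$, and that
$$b_j:=q^j+\sum_{i\ge j}f_i^2\le C\big(|\Phi^*-\Phi(z_j)|+q^j\big).$$
Cover $\mathcal K\cap\{\Phi=\Phi^*\}$ by finitely many neighborhoods on which the gradient inequality holds, and let $\kappa$ be the largest of the exponents. For large $j$,
$$b_j^\kappa\le C(f_j+q^{j/2})\le C(b_j-b_{j+1})^{1/2}.$$
By concavity,
$$b_j^{1-\kappa}-b_{j+1}^{1-\kappa}\ge(1-\kappa)b_j^{-\kappa}(b_j-b_{j+1})\ge cf_j .$$
So $\sum f_j<\infty$, and the claim follows from \eqref{block}.
\end{proof}

Let $p$ be a zero of $F$ with positive entries. The Jacobian $\mathcal J=DF(p)$ is $\mathrm{diag}(p)$ times the Hessian of $\Phi$. It is therefore self-adjoint for $\langle a,b\rangle=\sum_ea_eb_e/p_e$. Write $\|\cdot\|$ for the associated norm. For $a_e=p_ef_e$, differentiation gives
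\begin{equation}\label{form}
\langle a,\mathcal Ja\rangle=(\gamma-1)\sum_ep_ef_e^2-\gamma\sum_v\frac{\lambda_v}{s_v(p)^2}\Big(\sum_{e\ni v}p_e^\gamma f_e\Big)^2 .
\end{equation}
Call $p$ \emph{unstable} if $\mathcal J$ has a positive eigenvalue. The following is a version of Pemantle's theorem \cite{Pem} which covers the whole set of unstable zeros at once.

\begin{proposition}\label{unst}
Almost surely, $x_n$ does not converge to an unstable zero.
\end{proposition}

\begin{proof}
We show that each unstable $p$ has a neighborhood $U$ such that, a.s., $x_n\notin U$ infinitely often. Countably many of these neighborhoods cover all the unstable zeros, so this suffices.

{\it Step 1.} Write $\delta=\delta^++\delta^-$, where $\delta^+$ is the projection onto the eigenspaces of $\mathcal J$ with positive eigenvalues. Let $2\mu$ be the least positive eigenvalue.

Since $\mathcal Jp=-p$, an eigenvector $a$ with positive eigenvalue is orthogonal to $p$, and so $a_e/p_e$ is not constant. Near $p$, every edge is selected with probability at least $c$. Hence $\langle a,\xi_n\rangle$ has conditional variance at least $c$ there. We can thus fix $\eta\in(0,1)$ such that the quadratic form
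$$Q(\delta)=\|\delta^+\|^2-\eta\|\delta^-\|^2$$
satisfies $E[Q(\xi_n)|x_{n-1}]\ge c$ when $x_{n-1}$ is near $p$.

The associated bilinear form satisfies $Q(\delta,\mathcal J\delta)\ge2\mu\|\delta^+\|^2\ge\mu Q(\delta)+\mu\eta\|\delta\|^2$. So, on a small enough ball $U$ about $p$,
$$Q\big(x-x',F(x)-F(x')\big)\ge\mu Q(x-x')+\tfrac12\mu\eta\|x-x'\|^2 .$$

{\it Step 2.} From a common state in $U$ at a large step $m$, run two independent copies, and let $\delta_n=x_n-x'_n$. Expand $Q(\delta_n)$ using \eqref{sa}. As long as both copies have stayed in $U$, the variable
$$W_n=Q(\delta_n)-(1+2\mu/n)Q(\delta_{n-1})$$
has conditional mean at least $c(\|\delta_{n-1}\|^2/n+n^{-2})$. It differs from this mean by at most $C(\|\delta_{n-1}\|/n+n^{-2})$.

Let $a_n=\prod_{i=m+1}^n(1+2\mu/i)^{-1}$, and note that $ma_n\le n$. By Hoeffding's lemma, for a small $h>0$ not depending on $m$, the conditional mean of $\exp(-hma_nW_n)$ is at most $\exp(-c'ma_n/n^2)$, where $c'>0$. Since $a_nW_n=a_nQ(\delta_n)-a_{n-1}Q(\delta_{n-1})$, the process
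$$\exp\Big(-hma_nQ(\delta_n)+c'm\sum_{i=m+1}^na_i/i^2\Big),$$
stopped when a copy leaves $U$, is a supermartingale starting from $1$.

{\it Step 3.} If neither copy ever leaves $U$, then $a_nQ(\delta_n)\to0$. Also,
$$m\sum_{i>m}a_i/i^2\ge a_{2m}/4\ge e^{-2\mu}/4 .$$
By Fatou's lemma, both copies stay in $U$ forever with probability at most $\exp(-c'e^{-2\mu}/4)$. By independence, a single copy does so with probability at most $1-c''$, where $c''>0$ depends neither on the large step $m$ nor on the state. L\'evy's $0$--$1$ law now shows that, a.s., $x_n$ does not eventually remain in $U$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
Fix a finite connected subgraph $H$ and an integer time $m$. Let $\partial H$ be the set of edges outside $E(H)$ which touch $V(H)$. Consider the event that $H$ is a cluster and that no edge of $\partial H$ is reinforced after time $m$. By Theorem \ref{thm1}, a.s. each cluster arises from one of these countably many events.

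A vertex of $H$ selects a given edge of $H$ with smaller or equal probability in the scheme on $G$ than in the scheme on $H$ alone, when the counts on $H$ agree. We can therefore couple the two schemes from time $m$ so that they agree on $H$ until an edge of $\partial H$ is reinforced. On our event they agree forever, and the total count on $H$ is asymptotic to $\Lambda t$.

By Proposition \ref{freeze}, a.s. every surviving edge is eventually heavy. Propositions \ref{conv} and \ref{unst} then show that $N_e(t)/t\to p_e$ for $e\in E(H)$, where $p$ is a positive zero of $F$ for which \eqref{form} is nonpositive for all $f$. Edges outside $E_\infty$ have bounded counts, so (1) follows.

For (2), note that by \eqref{form} no $f\ne0$ can satisfy $\sum_{e\ni v}p_e^\gamma f_e=0$ at every vertex. Thus $|E(H)|\le|V(H)|$, and $H$ has at most one cycle. An even cycle would provide such an $f$, equal to $\pm p_e^{-\gamma}$ with alternating signs along the cycle.

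For (3), let $e_1,\dots,e_L$ be the edges of a path in $H$. Put $\phi_i=\sin(\pi i/(L+1))$ for $0\le i\le L+1$. Take $f_{e_i}=(-1)^ip_{e_i}^{-\gamma}\phi_i$, and $f=0$ off the path. Since $F(p)=0$, we have $p_e\le2\lambda_+$ and $\sum_{e\ni v}p_e\ge\lambda_v$, so that $s_v(p)\ge(\lambda_-/\Delta)^\gamma$. Then \eqref{form} gives
$$(\gamma-1)(2\lambda_+)^{1-2\gamma}\sum_{i=1}^L\phi_i^2\le\gamma\lambda_+\Big(\frac\Delta{\lambda_-}\Big)^{2\gamma}\sum_{i=0}^L(\phi_{i+1}-\phi_i)^2 .$$
The last sum equals $4\sin^2\big(\frac\pi{2(L+1)}\big)\sum_i\phi_i^2\le\pi^2(L+1)^{-2}\sum_i\phi_i^2$. Rearranging gives the stated bound on $L+1$. \qed

\section{Example}

We now take $G$ to be the triangular lattice with unit rates, and prove Corollary \ref{cor3}. Let $L=2k+1$ satisfy $3\le L<\sqrt{\gamma/(\gamma-1)}$. Let $H$ be the cycle bounding a strip of triangles, with $k+1$ vertices in one row and $k$ in the next.

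Consider first the scheme on $H$ alone. The vector $p\equiv1$ is a zero of $F$, and \eqref{form} becomes
$$(\gamma-1)\sum_if_i^2-\gamma\sum_i\Big(\frac{f_i+f_{i+1}}2\Big)^2 ,$$
with indices modulo $L$. Its eigenvalues are $\gamma-1-\gamma\cos^2(\pi j/L)$ for $0\le j<L$. Since $L$ is odd, the largest one is
$$\gamma-1-\gamma\sin^2\Big(\frac\pi{2L}\Big)\le\gamma-1-\frac\gamma{L^2}<0$$
(cf. the stability of odd cycles in \cite{HHKR}).

Hence $\langle x-p,F(x)\rangle\le0$ on a small ball $U$ about $p$. When $m$ is a multiple of $L$, we have $x_m=p$ with positive probability. Starting from this state, with $\tau$ the exit time from $U$, equation \eqref{sa} gives $E\|x_{n\wedge\tau}-p\|^2\le C/m$ for all $n\geq m$. For large $m$, it follows that $P(\tau=\infty)>0$. So all edges of $H$ survive with positive probability.

Return now to the full lattice. Each of the finitely many endpoints $z$ of edges in $\partial H$ has an incident edge outside $\partial H$. Realize the choices of these vertices in two stages, with independent uniform variables. The first decides whether to select from $\partial H$, and the second selects the edge within the chosen class.

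While $\partial H$ is unused, the $j$th firing of $z$ selects from $\partial H$ with probability at most
$$\theta_j=\frac6{6+\max\{1,(j-1)/6\}^\gamma}.$$
Here $\theta_j<1$ and $\sum\theta_j<\infty$. So, with positive probability, the $j$th first-stage variable of $z$ exceeds $\theta_j$ for all $j$ and $z$. On this event $\partial H$ is never used, and the counts on $H$ follow the scheme on $H$ alone, driven by the firing times and the second-stage variables. These are independent of the event in question. Therefore $H$ is a cluster with positive probability.

Since $E_\infty$ is a translation-covariant function of i.i.d. noise, it is ergodic, and a.s. some translate of $H$ is a cluster. Together with Theorem \ref{thm2}(3), this proves Corollary \ref{cor3}. \qed

\end{document}
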